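\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\nn}{{\bf n}}
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\eqr}[1]{(\ref{#1})}

\begin{document}

\title[Geodesic laminations without closed ends and Morse index]
{Geodesic laminations without closed ends on surfaces and Morse index;
lens metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

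Let $M^2$ be a closed orientable surface with a Riemannian metric of
curvature $K$. Along a geodesic $\gamma$, the second variation of length in
the normal direction $u\,\nn$ is
\[
Q(u)=\int_\gamma (u')^2-K\,u^2=-\int_\gamma u\,L_\gamma u\,,\qquad
L_\gamma u=u''+K\,u\,.
\]
The {\it Morse index} of $\gamma$ is the largest dimension of a space of
functions on which $Q$ is negative definite. The functions are periodic if
$\gamma$ is closed and compactly supported if it is not. Geodesics of index
zero are {\it stable}. The {\it total index} $\Ind(\cL)$ of a geodesic
lamination $\cL$ is the sum of the indices of its leaves.

\vskip2mm
Colding and Hingston, \cite{CH2}, bounded the index of simple geodesics for a
generic metric, assuming that the laminations involved have {\it closed ends}:
each noncompact leaf spirals toward a closed geodesic in both directions. They
also showed that on every surface this assumption fails for an open set of
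metrics. Our first two theorems assume nothing about the ends.

\begin{Thm} \label{t:dense}
Let $0\leq\alpha<1/2$. Every smooth metric on $M^2$ is a $C^{2,\alpha}$-limit
of metrics conformal to it for which
\begin{equation} \label{e:bound}
\sup\,\{\,\Ind(\cL)\mid \cL \text{ is a geodesic lamination}\,\}<\infty\,.
\end{equation}
These metrics are of class $C^{2,1/2}$ and are smooth away from finitely many
circles.
\end{Thm}

For such a metric a single constant bounds the Morse index of every simple
geodesic, closed or not, as well as the number of unstable leaves of every
lamination. Using one derivative less, we get an open set of smooth metrics:

\begin{Thm} \label{t:open}
There is an open set of smooth metrics on $M^2$ on which \eqr{e:bound} holds
with a locally uniform bound, and which is $C^{1,\alpha}$-dense in each
conformal class for every $\alpha<1/2$.
\end{Thm}

Our third result keeps the notion of genericity of \cite{CH2} and no longer
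requires the ends to be closed.

\begin{Thm} \label{t:generic}
For a generic smooth metric on $M^2$, each geodesic lamination with strictly
stable ends has finite total index and finitely many isolated leaves.
Moreover, the Morse index is bounded on each collection of simple closed
geodesics all of whose limits have strictly stable ends.
\end{Thm}

By a {\it geodesic lamination} we mean a closed set written as a union of
complete geodesics, the {\it leaves}, which cross neither themselves nor one
another. Its unit tangent vectors form a compact set $T^1\cL$, and limits are
Hausdorff limits of these sets. Simple closed geodesics, and closures of
simple geodesics, are laminations. A leaf is {\it isolated} if a short arc of
it has a neighborhood meeting no other arc of $\cL$. A noncompact geodesic has
{\it strictly stable ends} if for some positive integer $m$
\begin{equation} \label{e:ends}
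Q(u)\geq \frac1m\int u^2\qquad
\text{for all $u$ compactly supported in $\{|t|>m\}$}\,.
\end{equation}
A lamination has strictly stable ends if all its noncompact leaves do.

Unless another topology is named, smooth metrics carry the
$C^\infty$-topology. A property is {\it generic} if it holds on a countable
intersection of open dense sets. A metric is {\it bumpy} if its closed
geodesics are nondegenerate; this is generic by \cite{Ab}, \cite{An}. In a
bumpy metric closed ends are strictly stable (see section 2 of \cite{CH2}), so
Theorem \ref{t:generic} extends the two main theorems of \cite{CH2}. It also
covers the laminations without closed ends constructed there, since these lie
in regions where $K<0$. Such laminations have uncountably many leaves, which
is why only the isolated ones are counted.

\vskip2mm
These results stop short of deciding whether \eqr{e:bound} holds for a generic
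smooth metric. The metrics in Theorem \ref{t:dense} are not smooth, and the
density in Theorem \ref{t:open} is in a topology weaker than $C^2$. For generic
metrics, with no assumption on the ends, we get only the following. Let
$I_g(T)$ be the largest index of a simple closed $g$-geodesic of length at
most $T$.

\begin{Cor} \label{c:slow}
Let $0\leq\alpha<1/2$ and let $\omega(T)$ be any function tending to infinity.
A generic metric $g$ in the $C^{2,\alpha}$-closure of the smooth metrics has
$I_g(T)\leq\omega(T)$ for arbitrarily large $T$.
\end{Cor}

Here is the mechanism behind Theorems \ref{t:dense} and \ref{t:open}. Take
three ordered solutions $x-v<x<x+u$ of an equation $x''=F(t,x)$ with
$F_{xxx}\leq0$. Then $uv/(u+v)$ is a positive supersolution of the equation
linearized at $x$, so the middle solution is stable. We obtain the sign
condition for the geodesic flow by inserting small rotationally symmetric
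lenses, which turn each geodesic through a prescribed angle $F$. The sign of
$F'''$ cannot be kept everywhere, so we allow $F'$ finitely many corners. An
unstable piece of a leaf must then contain a point that lies next to a corner
or lacks a close neighbor on one side, and there are boundedly many such
points. For Theorem \ref{t:open} each corner is replaced by a smooth notch, so
strongly focusing that no leaf with a close neighbor can enter it. For Theorem
\ref{t:generic}, a bounded Jacobi field determines a parameter in the metric
to exponential precision, while simple geodesics have only subexponentially
many itineraries.

The question of index bounds goes back to Pitts and Rubinstein, \cite{PiRu}.
By \cite{CH1}, every surface has smooth metrics for which \eqr{e:bound} fails.
Bounds are known for particular geodesics, such as those produced by min-max;
see \cite{Ko}. To our knowledge no dense set of Riemannian metrics satisfying
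\eqr{e:bound} was known. Several of the ideas below come from elsewhere. The
sign condition is a second order analog of the one used by Pliss, \cite{Pl},
for first order equations, and of the negative Schwarzian derivative in
Singer's theorem, \cite{Si}; our corners play the part of his critical points.
Designing a lens by Abel inversion is classical in optics, \cite{Lu}, and
Donnay, \cite{Do}, used symmetric caps to control geodesic flows. That thin
hyperbolic sets rarely have tangencies is a principle of Palis and Takens,
\cite{PT}. The use of bounded Jacobi fields follows \cite{Eb} and \cite{CH2}.

\vskip2mm
Throughout, geodesics have unit speed, $\nn$ is the left unit normal, and
Jacobi fields are identified with their normal components. Jacobi fields and
conjugate points on a closed geodesic refer to its lift to $\RR$.

\section{Geodesic laminations on surfaces} \label{s:lam}

In the first three statements the metrics need only be $C^2$, so that the
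geodesic flow is $C^1$. We use Sturm theory freely. In particular, a geodesic
has no conjugate points if and only if it has a positive Jacobi field, and a
closed geodesic without conjugate points is stable; see section 2 of
\cite{CH2}.

\begin{Lem} \label{l:cut}
Let $P\subset\cL$ be finite. Suppose that no geodesic segment in a leaf whose
interior misses $P$ has conjugate points. Then $\Ind(\cL)\leq\#P$.
\end{Lem}

\begin{proof}
A leaf that misses $P$ is stable. On any other leaf, $Q\geq0$ on the functions
that vanish on $P$, and the codimension of this space is the number of points
of $P$ on the leaf.
\end{proof}

\begin{Lem} \label{l:limit}
Let $g_i\to g$ in $C^2$, and let $\cL_i$ be a geodesic lamination for $g_i$.
Let $S$ be a surface in the bundle of directions, transverse to the geodesic
flow of $g$. Suppose that $\zeta_i\neq\zeta_i'$ in $S$ are tangent to $\cL_i$,
that both converge to $\zeta$, and that
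$(\zeta_i'-\zeta_i)/|\zeta_i'-\zeta_i|$ converges. Then the Jacobi field
determined by the limit, along the geodesic through $\zeta$, has no zeros.
\end{Lem}

\begin{proof}
The field is nontrivial by transversality, so it changes sign at any zero.
Near a zero, write the geodesics through $\zeta_i$ and $\zeta_i'$ as graphs in
a chart. Their difference divided by $|\zeta_i'-\zeta_i|$ converges to the
Jacobi field times a nonvanishing function. Hence they cross for large $i$,
which is impossible in a lamination.
\end{proof}

\begin{Cor} \label{c:isolated}
Given $g$ and $T$ there is $\epsilon>0$ such that, if a leaf $\ell$ of a
lamination has conjugate points in $[-T,T]$, then no other arc of the
lamination passes within $\epsilon$ of $\ell(0)$. In particular, unstable
leaves are isolated.
\end{Cor}

\begin{proof}
Leaves through nearby points have nearby directions, since they do not cross.
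If the claim failed, Lemma \ref{l:limit} would give a geodesic with both
conjugate points and a Jacobi field without zeros.
\end{proof}

The next two lemmas are needed only in Section \ref{s:ends}.

\begin{Lem} \label{l:decay}
If a geodesic satisfies \eqr{e:ends} and $J$ is a Jacobi field with
$|J|\leq1$, then $|J|+|J'|\leq C e^{-c|t|}$, where $C,c>0$ depend only on $m$
and a bound for $|K|$. If the inequality in \eqr{e:ends} holds for all
compactly supported $u$, then $J=0$.
\end{Lem}

\begin{proof}
The Jacobi equation bounds $J'$. So $Q(\eta J)=\int(\eta')^2J^2$ whenever
$\eta$ and $\eta'$ decay exponentially. Let $c^2=1/(2m)$. Taking
$\eta=e^{-c|t|}$ gives the second claim. For the first, take
$\eta=\chi\, e^{cR-c|t-R|}$, where the cutoff $\chi$ is $0$ for $t\leq m+1$
and $1$ for $t\geq m+2$. This bounds $\int_{m+2}^R e^{2ct}J^2$ independently
of $R$, and the Jacobi equation turns the integral bound into a pointwise one.
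The other end is the same.
\end{proof}

\begin{Lem} \label{l:entropy}
Let $g_s$, $s\in[0,1]$, be a smooth family of metrics. Let $X$ be the set of
pairs $(s,\zeta)$ such that the $g_s$-geodesic with initial direction $\zeta$
does not cross itself. For each $\epsilon>0$, the set $X$ is a union of
$e^{o(T)}$ sets, in each of which any two pairs have $|s-s'|<\epsilon$ and
geodesics whose directions are $\epsilon$-close for $|t|\leq T$.
\end{Lem}

\begin{proof}
The set $X$ is compact and invariant, and we must show that the flow on it has
zero topological entropy. By the variational principle, \cite{Wa}, the entropy
is the supremum of the entropies of the ergodic measures. Each of these is
supported on the closure of one orbit, hence on $\{s\}\times T^1\cL$ for some
$g_s$-geodesic lamination $\cL$.

The tangent line field of $\cL$ is Lipschitz, since geodesics at small
distance $d$ that make an angle much larger than $d$ cross. Extend it to a
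Lipschitz line field on a compact subsurface containing $\cL$ in its interior,
and pass to the double cover on which it is oriented. Cut off the resulting
unit vector field near the boundary and extend it by zero to the double. This
embeds the flow on $T^1\cL$ in a continuous flow on a closed surface. Every
such flow has zero topological entropy by a theorem of Young, \cite{Yo}.
\end{proof}

\section{Morse index bounds for lens metrics} \label{s:lens}

In this section we fix a smooth metric $g_1$, numbers $\rho,T_0>0$, and
finitely many disjoint closed discs. We assume that each disc has an oriented
isothermal coordinate $z=|z|e^{i\varphi}$ in which
$g_1=e^{2\lambda_1}|dz|^2$ with $\lambda_1$ radial, and that
$r=|z|e^{\lambda_1}$ has positive derivative in $|z|$ and range $[0,4\rho]$.
Thus
\[
g_1=\mu_1^2\,dr^2+r^2d\varphi^2\,,
\]
where $\mu_1>0$ is a smooth function of $r^2$ equal to $1$ at the center.

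Consider any metric $e^{2\lambda}|dz|^2$ of this kind. The circles about the
center are strictly convex, so a geodesic crossing the disc has exactly one
{\it turning point}, where $\langle z,\dot z\rangle=0$. The directions at
turning points form a surface $S$ transverse to the geodesic flow. It consists
of the directions $e^{ip}$ at the points $iye^{ip}$, with $y$ real, and it does
not depend on $\lambda$. We use on $S$ the coordinates $(x,p)$, where
$x=ye^{\lambda}$; thus $|x|$ is the Clairaut integral. Two facts will be used
repeatedly:\\
1) The Jacobi field determined by a vector $(\delta x,\delta p)$ has, at the
turning point, a value that is a positive multiple of $\delta x$.\\
2) The Jacobi field determined by $\partial_p$ comes from rotating the disc.
Inside the disc it is negative before the turning point and positive after it.

We say that the discs are {\it blocking} if every $g_1$-geodesic segment of
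length $T_0$ is free of conjugate points and has an interior turning point
with $|x|<\rho$. We assume this for the rest of the section.

\vskip2mm
A {\it profile} is a function $k(x)=h(x^2)$, with $h$ Lipschitz, that vanishes
for $|x|\geq5\rho/2$ and has integral zero. Set
\begin{equation} \label{e:abel}
F(x)=\int_0^xk\,,\qquad
\beta(r)=\frac1\pi\int_r^\infty\frac{s\,k(s)\,ds}{\sqrt{s^2-r^2}}\,.
\end{equation}
Then $F$ is odd, $\beta(0)=0$, and $\beta(r)=0$ for $r\geq5\rho/2$. Suppose
that $\mu=\mu_1+\beta$ is positive. The {\it lens metric} $g$ with profile $k$
is obtained by replacing $g_1$ in each disc by $\mu^2dr^2+r^2d\varphi^2$. We
identify the new disc with the old through the solution $|z|$ of
$d\log|z|=\mu\,dr/r$ that agrees with the old one near the boundary. Then
$g=e^{2\lambda}|dz|^2$ with $e^\lambda=r/|z|$. So $g$ is conformal to $g_1$,
and it equals $g_1$ where $r\geq5\rho/2$.

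\begin{Lem} \label{l:regular}
A lens metric $g$ is of class $C^{2,1/2}$, and it is smooth wherever $h$ is
smooth near $r^2$. Let $g^{(i)}$ be lens metrics with profiles $h_i(x^2)$, and
let $\alpha<1/2$.\\
1) If $h_i\to0$ uniformly with bounded Lipschitz constants, then
$g^{(i)}\to g_1$ in $C^{2,\alpha}$.\\
2) If the $h_i$ are uniformly bounded and converge to $h$ in $L^1$, and
smoothly near $0$, then $g^{(i)}\to g$ in $C^{1,\alpha}$.
\end{Lem}

\begin{proof}
As a function of $\sigma=r^2$,
\[
\beta=\frac1{2\pi}\int_0^\infty h(\sigma+s)\,s^{-1/2}\,ds\,.
\]
Translating the kernel by $d$ changes it by $O(\sqrt d)$ in $L^1$. Hence, in
this variable, $\|\beta\|_{C^{1/2}}\leq C\sup|h|$ and
$\|\beta\|_{C^{1,1/2}}\leq C\,\mathrm{Lip}(h)$. The kernel is smooth away from
$0$, so $\beta$ is smooth wherever $h$ is. Next,
\[
\frac{d\lambda}{d\sigma}=\frac{1-\mu}{2\sigma}\,,\qquad
|z|^2=\sigma e^{-2\lambda}\,,\qquad
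K=\frac2{\mu^3}\,\frac{d\mu}{d\sigma}\,.
\]
Since $\mu=1$ at $\sigma=0$, both $\lambda$ and $\sigma$ are $C^1$ functions of
$|z|^2$, and they are smooth wherever $\beta$ is. So $K$ is $C^{1/2}$, and
$\Delta\lambda=-Ke^{2\lambda}$ holds weakly on the whole disc. By the Schauder
estimates $\lambda$ is $C^{2,1/2}$.

In case 1) these bounds are uniform, and $\beta_i\to0$ in $C^1$ as a function
of $\sigma$. Thus the conformal factors converge uniformly, and 1) follows by
interpolation. In case 2) the $\beta_i$ are bounded in $C^{1/2}$ and converge
to $\beta$ uniformly, and smoothly near $\sigma=0$. Away from the center we use
$|z|\,d\lambda/d|z|=1/\mu-1$ and interpolate again.
\end{proof}

\begin{Lem} \label{l:scatter}
The $g$-geodesic with turning point $(x,p)$ enters the disc along the
$g_1$-geodesic with turning point $(x,p-F(x)/2)$, and leaves it along the one
with turning point $(x,p+F(x)/2)$.
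\end{Lem}

\begin{proof}
This is clear for $x=0$, and by symmetry we may take $x>0$. The geodesic then
runs clockwise, and Clairaut's relation gives
$|d\varphi/dr|=x\mu/(r\sqrt{r^2-x^2})$. So the angle it sweeps between the
turning point and the boundary exceeds the corresponding angle for $g_1$ by
\begin{align*}
x\int_x^\infty\frac{\beta(r)\,dr}{r\sqrt{r^2-x^2}}
&=\frac x\pi\int_x^\infty s\,k(s)
\int_x^s\frac{dr}{r\sqrt{(r^2-x^2)(s^2-r^2)}}\,ds\\
&=\frac12\int_x^\infty k=-\frac{F(x)}2\,,
\end{align*}
because the inner integral equals $\pi/(2xs)$.
\end{proof}

A {\it hit} is a turning point with $|x|\leq3\rho$. It is {\it central} if
$|x|<\rho$. A {\it flight} is a geodesic segment from one hit to another with
no turning point satisfying $|x|<3\rho$ in between. By compactness there are a
$C^1$-neighborhood $\cV$ of $g_1$ and an integer $N$ such that, for every lens
metric in $\cV$, each geodesic segment of length $T_0$ has a central hit in its
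interior and has at most $N$ hits. Hence
\begin{equation} \label{e:central}
\text{among any $N+1$ consecutive hits of a geodesic, one is central.}
\end{equation}

From now on $g$ is a lens metric in $\cV$. If $g$ is smooth, then we also
consider the smooth metrics in a small neighborhood of $g$, which we call
{\it nearby metrics}. For them we keep the surface $S$, the coordinates
$(x,p)$, and the function $F$ of $g$. Fact 1) still holds, since $\partial_p$
moves the base point along the direction of the geodesic. So does
\eqr{e:central}.

\begin{Lem} \label{l:flight}
There is a constant $C_0\geq1$, depending only on $g_1$ and the discs, such
that for $g$ and for nearby metrics:\\
1) No flight has conjugate points.\\
2) The turning points $(x_0,p_0)$ and $(x_1,p_1)$ of the geodesics close to a
given flight are related by
\[
p_0+F(x_0)/2=G^+(x_0,x_1)\,,\qquad -p_1+F(x_1)/2=G^-(x_1,x_0)\,.
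\]
The functions $G^\pm$ are smooth on a neighborhood whose size is independent of
the flight. Their derivatives of orders one to three are bounded by $C_0$, and
$\partial_2G^\pm\geq1/C_0$.
\end{Lem}

\begin{proof}
The flights of $g_1$ form a compact family. They have length at most $T_0$, and
so they have no conjugate points. By facts 1) and 2), along them
$\partial x_1/\partial p_0>0$ and $\partial x_0/\partial p_1<0$. The implicit
function theorem now gives 2) for $g_1$, with $F=0$. By Lemma \ref{l:scatter},
a flight of $g$ agrees outside its first and last disc with a flight of $g_1$,
and 2) holds for $g$ with the same functions $G^\pm$.

Let $Y$ and $W$ be the Jacobi fields along a flight of $g$ determined by
$\partial_p$ at its start and by $-\partial_p$ at its end. Between the first
and last disc they agree with the corresponding fields for $g_1$. So both are
positive there, and the constant $Y'W-YW'$ is positive. By fact 2), $Y>0$ in
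the first disc after the start, and $W>0$ in the last disc before the end.
There $Y/W$ is increasing, so $Y$ stays positive. At the end $Y\neq0$, since
$W=0$. Thus $Y$ vanishes only at the start, which gives 1).

As metrics converge smoothly to $g$, their flights subconverge to flights of
$g$, and the local maps of $S$ along them converge smoothly. So the lemma holds
for nearby metrics once $C_0$ is doubled.
\end{proof}

Let $\zeta_n=(x_n,p_n)$, $n\in\ZZ$, be the successive hits of a geodesic. By
Lemma \ref{l:flight},
\begin{equation} \label{e:recur}
G_n^+(x_n,x_{n+1})+G_n^-(x_n,x_{n-1})=F(x_n)\,,
\end{equation}
and geodesics that stay close to it satisfy the same equations. Jacobi fields
correspond to solutions $\xi_n=\delta x_n$ of the linearized equation
\[
(\cJ\xi)_n=c_n^+\xi_{n+1}+c_n^-\xi_{n-1}
+\big(\partial_1G_n^++\partial_1G_n^--k(x_n)\big)\,\xi_n=0\,,
\]
where $c_n^\pm=\partial_2G_n^\pm\in[1/C_0,C_0]$. If $\xi_n>0$ for
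$n_0\leq n\leq n_1$, then by fact 1) and part 1) of Lemma \ref{l:flight} the
Jacobi field is positive on the whole segment from $\zeta_{n_0}$ to
$\zeta_{n_1}$.

The next lemma says that $x$ orders the leaves of a lamination.

\begin{Lem} \label{l:order}
There are $\epsilon_0>0$ and $C_1\geq1$, depending on $g$, such that the
following holds for $g$ and for nearby metrics. Let $\zeta\neq\zeta'$ in $S$ be
tangent to the same lamination and lie within $\epsilon_0$ of one end of a
flight. Then $|\zeta-\zeta'|\leq C_1|x(\zeta)-x(\zeta')|$. Following the two
geodesics to the other end of the flight multiplies their distance by at most
$C_1$, and it preserves the sign of $x(\zeta)-x(\zeta')$.
\end{Lem}

\begin{proof}
The Lipschitz bound holds by compactness. If either of the other claims failed,
Lemma \ref{l:limit} would give a flight of $g$ and a Jacobi field without zeros
for which $\delta x$ vanishes at one end, or has opposite signs at the two
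ends. This contradicts fact 1).
\end{proof}

We now come to the main inequality. For $u,v>0$ put
\[
\phi=\frac{uv}{u+v}\,,\qquad
Df=\frac{v^2\,[f(u)-f(0)]+u^2\,[f(0)-f(-v)]}{(u+v)^2}\,.
\]
Then $Df/\phi$ is the slope at $0$ of the quadratic that interpolates $f$ at
$-v$, $0$, $u$. By the error formula for interpolation, for $f\in C^3[-v,u]$
\begin{equation} \label{e:interp}
Df=\Big(f'(0)+\frac{uv}6\,f'''(\tau)\Big)\,\phi
\qquad\text{for some }\tau\in[-v,u]\,.
\end{equation}

\begin{Lem} \label{l:three}
Let $u,v\in(0,1]$, $0<\bar u\leq C_2u$, and $0<\bar v\leq C_2v$, with
$C_2\geq1$. Put $\bar\phi=\bar u\bar v/(\bar u+\bar v)$. Suppose that $G$
satisfies the bounds in Lemma \ref{l:flight} on the ball of radius
$4C_2(u+v)$ about the origin. Then
\begin{multline*}
\partial_1G(0)\,\phi+\partial_2G(0)\,\bar\phi\\
\leq\frac{v^2\,[G(u,\bar u)-G(0)]+u^2\,[G(0)-G(-v,-\bar v)]}{(u+v)^2}
+C_3\,uv\,\phi\,,
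\end{multline*}
where $C_3$ depends only on $C_0$ and $C_2$.
\end{Lem}

\begin{proof}
Let $s=\bar u/u$ and $t=\bar v/v$. The parabola $y(x)=ax+\kappa x^2$ through
$(u,\bar u)$ and $(-v,-\bar v)$ has
\[
a=\frac{vs+ut}{u+v}\,,\qquad \kappa=\frac{s-t}{u+v}\,.
\]
On $[-v,u]$ we have $|y'|\leq3C_2$. So $q(x)=G(x,y(x))$ satisfies
$|q'''|\leq C(1+|\kappa|)$ there. The fraction in the statement is $Dq$, and
\eqr{e:interp} gives
\[
Dq\geq\big(\partial_1G(0)+a\,\partial_2G(0)\big)\,\phi
-C(1+|\kappa|)\,uv\,\phi\,.
\]
On the other hand, $\bar\phi/\phi=st(u+v)/(su+tv)$, and therefore
\[
a-\frac{\bar\phi}{\phi}=\frac{uv\,(s-t)^2}{(u+v)(su+tv)}
\geq\frac{uv\,\kappa^2}{C_2}\,.
\]
Since $\partial_2G\geq1/C_0$, and $\kappa^2/(C_0C_2)-C(1+|\kappa|)$ is bounded
from below, the lemma follows.
\end{proof}

\begin{Pro} \label{p:bound}
There are $A,B>0$, depending only on $g_1$ and the discs, with the following
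property. Let $g\in\cV$ be a lens metric whose profile satisfies $k\leq1$ and
is smooth off a finite set $\cK$. Suppose that at every $x\notin\cK$ with
$k(x)\geq-B$,
\begin{equation} \label{e:concave}
k''(x)\leq0\,,\qquad\text{and}\qquad k''(x)\leq-A\ \text{ if }|x|\leq2\rho\,.
\end{equation}
Then $g$ satisfies \eqr{e:bound}. If $g$ is smooth, then one bound serves for
all nearby metrics.
\end{Pro}

\begin{proof}
The constants $C_2,C_3,C_4$ below depend only on $C_0$. The number
$\epsilon>0$ is small depending on $g$, but not on the lamination.

{\it Step 1: the cut points.} Partition $\{|x|\leq3\rho\}\subset S$ into
finitely many cells of diameter less than $\epsilon$, so that on each cell $x$
either is constant or stays in one component of $\RR\setminus\cK$. Let $\cL$ be
a lamination. Call a hit tangent to $\cL$ {\it extreme} if it maximizes or
minimizes $x$ among the hits tangent to $\cL$ in its cell. By Lemma
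\ref{l:order}, a cell contains at most two extreme hits. Orient each leaf, and
let $P$ consist of the base points of those hits $\zeta_n$ for which one of
$\zeta_{n-2},\dots,\zeta_{n+2}$ is extreme. Then $\#P$ is at most ten times the
number of cells.

By Lemma \ref{l:cut} it is enough to show that a leaf has no conjugate points
between $\zeta_{n_0}$ and $\zeta_{n_1}$ if the hits strictly between these are
not in $P$. For $n_1=n_0+1$ this is Lemma \ref{l:flight}. So we may assume that
none of $\zeta_{n_0-1},\dots,\zeta_{n_1+1}$ is extreme.

{\it Step 2: two neighbors.} For each of these $n$, choose a hit $\eta_n$
tangent to $\cL$, in the cell of $\zeta_n$, with $x(\eta_n)>x_n$. We claim that
a single leaf has corresponding turning points $\zeta_n^+$ with
\[
x_n<x(\zeta_n^+)\leq x(\eta_n)\,,\qquad |\zeta_n^+-\zeta_n|\leq C_1\epsilon
\]
for all these $n$. We argue by induction on the last index, using Lemma
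\ref{l:order} with $C_1^2\epsilon<\epsilon_0$. Given such a leaf up to index
$n$, its next turning point is within $C_1^2\epsilon$ of $\zeta_{n+1}$ and has
larger $x$. If this value of $x$ is at most $x(\eta_{n+1})$, we keep the leaf.
Otherwise we replace it by the leaf through $\eta_{n+1}$. Followed backward one
flight at a time, the new leaf stays between $\zeta_j$ and $\zeta_j^+$ in the
order given by $x$, hence within $C_1\epsilon$ of $\zeta_j$. This proves the
claim.

The same argument applies on the other side. We obtain three solutions
\[
x_n-v_n<x_n<x_n+u_n
\]
of \eqr{e:recur}, with $u_n,v_n<\epsilon$, such that the intervals
$I_n=[x_n-v_n,x_n+u_n]$ do not meet $\cK$.

{\it Step 3: the differential inequality.} Let $n_0\leq n\leq n_1$, and let
$\bar k$ be the mean of $k$ over $[x_n,x_n+u_n]$. Subtracting the equations
\eqr{e:recur} for two of the solutions gives
\[
(u_{n+1}+u_{n-1})/C_0\leq(\bar k+2C_0)\,u_n\,.
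\]
This has two consequences. First, $\bar k>-2C_0$. Set $B=2C_0+1$. Since $k$ is
continuous and $\epsilon$ is small, $k\geq-B$ on $I_n$, and so
\eqr{e:concave} holds on $I_n$. Second, $u_{n\pm1}\leq C_2u_n$ with
$C_2=C_0(1+2C_0)$. The same bound holds for $v_n$, and hence for
$\phi_n=u_nv_n/(u_n+v_n)$.

Apply Lemma \ref{l:three} to $G_n^+$ and to $G_n^-$, and add. By
\eqr{e:recur}, the two fractions add up to $DF$, formed at $x_n$ with $u_n$ and
$v_n$. Using \eqr{e:interp} for $F$, we get
\begin{equation} \label{e:super}
(\cJ\phi)_n\leq\Big(2C_3+\frac{k''(\tau_n)}6\Big)\,u_nv_n\,\phi_n
\qquad\text{for some }\tau_n\in I_n\,.
\end{equation}
Here $k''(\tau_n)\leq0$ at every hit, and $k''(\tau_n)\leq-A$ at the central
ones.

{\it Step 4: a positive Jacobi field.} Let $\xi$ solve $\cJ\xi=0$ with
$\xi=\phi$ at $n_0$ and $n_0+1$. As long as $\xi_n>0$, define $d_n$ and $e_n$
by
\[
\frac{\xi_{n+1}}{\phi_{n+1}}=(1-d_n)\,\frac{\xi_n}{\phi_n}\,,\qquad
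e_n=\frac{\max\{d_n,0\}}{u_nv_n}\,.
\]
Thus $e_{n_0}=0$. The equation $(\cJ\xi)_n=0$ becomes
\[
c_n^+\phi_{n+1}\,d_n=(\cJ\phi)_n+c_n^-\phi_{n-1}\,\frac{d_{n-1}}{1-d_{n-1}}\,.
\]
Suppose that $n_0<n<n_1$ and $d_{n-1}\leq1/2$. By \eqr{e:super} and the bounds
on consecutive terms in Step 3, there is $C_4\geq1$ such that
\[
e_n\leq C_4(1+e_{n-1})\,,
\]
and such that $e_n=0$ if $\zeta_n$ is central and $A\geq C_4(1+e_{n-1})$. Set
$A=(2C_4)^{N+1}$. By \eqr{e:central} and induction, $1+e_n\leq(2C_4)^N$.
Hence $d_n\leq(2C_4)^N\epsilon^2\leq1/2$, which allows the induction to
continue. So $\xi_n>0$ for $n_0\leq n\leq n_1$, and the segment has no
conjugate points.

All the constants, and the cells, are the same for nearby metrics.
\end{proof}

\section{Density of lens metrics; Theorems \ref{t:dense} and \ref{t:open}}
\label{s:dense}

It remains to find blocking discs and suitable profiles.

\begin{Lem} \label{l:discs}
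For each $\alpha<1$, every smooth metric $g_0$ is a $C^{2,\alpha}$-limit of
smooth metrics $g_1$, conformal to it, that have blocking discs.
\end{Lem}

\begin{proof}
Each $q\in M$ is the center of an isothermal coordinate in which
$g_0=e^{2\lambda}|dz|^2$ and $\lambda=-K(q)|z|^2/4+O(|z|^3)$, with bounds on
the derivatives of $\lambda$ that are independent of $q$. Indeed, start from a
finite atlas and remove the harmonic part of the $2$-jet of $\lambda$ by a
cubic change of coordinate.

Let $\delta$ be small, and suppose given a set of centers at mutual distances
at least $10\delta$. About each center replace $\lambda$ by $-K(q)|z|^2/4$ on
$\{|z|\leq2\delta\}$, interpolating by a cutoff on
$\{2\delta\leq|z|\leq4\delta\}$. The resulting metric $g_1$ satisfies
\begin{equation} \label{e:flatten}
\|g_1-g_0\|_{C^j}\leq C\,\delta^{3-j}\qquad\text{for }j\leq3\,,
\end{equation}
so it tends to $g_0$ in $C^{2,\alpha}$ as $\delta\to0$. We take
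$\rho=\delta/3$ and the discs $\{r\leq4\rho\}$. Fix $T_0$ less than the
injectivity radius of $g_0$ and with $T_0^2(1+\max|K_{g_0}|)<\pi^2$. For small
$\delta$, the $g_1$-geodesics of length $T_0$ have no conjugate points.

We choose the centers at random. Take a maximal $\delta/20$-separated set and
give its points independent labels, uniformly distributed in $[0,1]$. Keep a
point if its label is less than those of all the other points within distance
$10\delta$. The points that are kept are $10\delta$-separated. Each point is
kept with probability at least some $c>0$ independent of $\delta$, and these
events are independent for points at mutual distances greater than $20\delta$.

The middle third of a $g_0$-geodesic segment of length $T_0$ passes within
$\delta/20$ of at least $T_0/(100\delta)$ points of the set at such mutual
distances. The probability that none of them is kept is at most
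$(1-c)^{T_0/(100\delta)}$. There are $O(\delta^{-3})$ segments such that every
segment of length $T_0$ is uniformly within $\delta/20$ of one of them. So for
small $\delta$ there is an outcome for which the middle third of every segment
passes within $\delta/10$ of a center. By \eqr{e:flatten}, a $g_1$-geodesic of
length $T_0$ stays within $O(\delta^2)$ of a $g_0$-geodesic. It therefore has
an interior turning point with $|x|<\rho$.
\end{proof}

\begin{proof}
(of Theorem \ref{t:dense}).
By Lemma \ref{l:discs} it suffices to approximate a metric $g_1$ with blocking
discs. Let $A$ be given by Proposition \ref{p:bound}, and let
$w=2\rho/(2n+1)$ with $n$ large. Define an even function by
\begin{equation} \label{e:spline}
k(x)=\begin{cases}
\frac A2\,\big(w^2-\dist(x,2w\ZZ)^2\big)-c & \text{for } |x|\leq2\rho\,,\\
-c\,(2\rho+w-|x|)/w & \text{for } 2\rho\leq|x|\leq2\rho+w\,,\\
0 & \text{otherwise}\,,
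\end{cases}
\end{equation}
where $c$ is chosen so that $\int k=0$. Then $0<c<Aw^2/3$. The function $k$ is
continuous. It is smooth, and satisfies \eqr{e:concave}, off the finite set
$\cK$ consisting of $\pm(2\rho+w)$ and the odd multiples of $w$ in
$[-2\rho,2\rho]$.

Moreover $|k|\leq Aw^2$ and $|k'(x)|\leq A|x|$. So $k(x)=h(x^2)$, where $h$ is
linear near $0$, has Lipschitz constant at most $A/2$, and tends to $0$
uniformly as $n\to\infty$. By Lemma \ref{l:regular}, the lens metrics with
these profiles converge to $g_1$ in $C^{2,\alpha}$ and are smooth off finitely
many circles. For large $n$ they satisfy \eqr{e:bound}, by Proposition
\ref{p:bound}.
\end{proof}

\begin{proof}
(of Theorem \ref{t:open}).
Fix one of the lens metrics $g\in\cV$ just constructed, with $Aw^2<1/2$. We
will approximate it in $C^{1,\alpha}$ by smooth lens metrics to which
Proposition \ref{p:bound} applies.

Let $a_j$ be the odd multiples of $w$ in $[-2\rho,2\rho]$. For $0<\nu\ll w$,
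subtract from \eqr{e:spline} the function
\[
(B+2)\sum_j\max\{0,\,1-|x-a_j|/\nu\}\,,
\]
and change $c$ by $O(\nu)$ so that the integral is again zero. For small $\nu$
we still have $c>0$. The new function is less than $-B-2$ at each $a_j$, and
all its other corners are concave. So it satisfies \eqr{e:concave} in the sense
of distributions away from the $a_j$.

Convolve it with an even nonnegative mollifier supported in $[-\nu',\nu']$,
where $\nu'\ll\nu$. The result is a smooth profile $k_\nu\leq1$. It is less
than $-B$ within distance $\nu'$ of the $a_j$, and it satisfies
\eqr{e:concave} everywhere else. As $\nu\to0$ the $k_\nu$ stay bounded and
converge to $k$ in $L^1$, and near $0$ they differ from $k$ by constants
tending to zero. By Lemma \ref{l:regular} the corresponding smooth metrics
converge to $g$ in $C^{1,\alpha}$, so they eventually lie in $\cV$. By
Proposition \ref{p:bound} each has a neighborhood on which \eqr{e:bound} holds
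with a single bound. The union of all these neighborhoods is the desired open
set.
\end{proof}

\begin{proof}
(of Corollary \ref{c:slow}).
Let $g$ be a metric from Theorem \ref{t:dense}, with bound $b$, and let $n$ be
given. Choose $T\geq n$ with $\omega(T)\geq b+2$. If $g_i\to g$ in $C^2$, then
simple closed $g_i$-geodesics of length at most $T$ subconverge to a simple
closed $g$-geodesic. The limit is covered once, since $M$ is orientable. Its
nullity is at most $2$, so their indices are eventually at most $b+2$. Hence
$I_{g'}(T)\leq\omega(T)$ for all $g'$ in a $C^2$-neighborhood of $g$. Taking
the union of these neighborhoods gives an open dense set for each $n$. Now
intersect over $n$.
\end{proof}

\section{Laminations with strictly stable ends; Theorem \ref{t:generic}}
\label{s:ends}

In this section all metrics are smooth. We strengthen the Kupka-Smale
condition of \cite{CH2} as follows.

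\vskip2mm
\underline{Strong KS-metric}:\\
(1) The metric is bumpy.\\
(2) No simple noncompact geodesic with strictly stable ends has a nontrivial
bounded Jacobi field.

\begin{Pro} \label{p:ks}
The conclusions of Theorem \ref{t:generic} hold for every strong KS-metric.
\end{Pro}

\begin{proof}
Let $\cL$ have strictly stable ends, and let $\cL'$ be $\cL$ with its unstable
closed leaves removed. These are isolated by Corollary \ref{c:isolated}, so
$\cL'$ is a lamination. No leaf of $\cL'$ has a nontrivial bounded Jacobi
field. For noncompact leaves this is (2). A stable closed leaf has positive
first eigenvalue by (1), and then Lemma \ref{l:decay} applies to its lift.

We claim that there are $T$ and a neighborhood $U$ of $T^1\cL'$ with the
following property. If a complete geodesic has all its tangents in $U$, and
$a<b$ are consecutive zeros of a Jacobi field along it, then the geodesic has
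conjugate points in $[t-T,t+T]$ for some $t\in[a,b]$.

If not, take counterexamples with $T\to\infty$ and with $U$ shrinking to
$T^1\cL'$. Then $b-a\to\infty$. Center each geodesic at a point of $[a,b]$
where the absolute value of the Jacobi field is largest, and normalize the
field to be $1$ there. In the limit we get a leaf of $\cL'$ without conjugate
points and a nontrivial Jacobi field $J$ on it. Since $J$ cannot be bounded,
after a change of parameter $J(0)=0$ and $0<J\leq1$ on $(0,\infty)$. Let $J_0$
be a positive Jacobi field on this leaf. Then
\[
(J_0/J)'=-J_0(0)\,J'(0)/J^2\leq-J_0(0)\,J'(0)<0\quad\text{on }(0,\infty)\,.
\]
So $J_0$ vanishes somewhere. This contradiction proves the claim.

Let $l>0$ be a lower bound for the distance between conjugate points, and let
$\cL_*$ be any lamination with $T^1\cL_*\subset U$. Let $E$ be the set of
points of $\cL_*$ whose leaf has a pair of conjugate points within distance
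$T+l$ along the leaf. Choose a maximal subset $P\subset E$ whose points are at
least $l/4$ apart along leaves. By Corollary \ref{c:isolated}, $\#P$ is bounded
independently of $\cL_*$. By the claim, each segment between conjugate points
contains an interval of length $l$ that lies in $E$, and so it has a point of
$P$ in its interior. By Lemma \ref{l:cut}, $\Ind(\cL_*)$ is bounded
independently of $\cL_*$.

By compactness, all but finitely many of the unstable closed leaves of $\cL$
have their tangents in $U$. Hence $\Ind(\cL)<\infty$. In particular
$\cL\setminus\cL'$ consists of finitely many leaves.

Next we count isolated leaves. There is $\epsilon>0$ such that no positive
normal graph of height at most $\epsilon$ over a whole leaf of $\cL'$ is a
geodesic. Otherwise, normalizing such graphs at points where they have at least
half their largest height would give, in the limit, a nontrivial bounded Jacobi
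field on a leaf of $\cL'$. Let $\ell$ be an isolated leaf of $\cL'$. As long as
the nearest arc of $\cL$ on its left is within $\epsilon$, that arc continues
to be the nearest one, since leaves do not cross. Therefore $\ell$ has a point
with no arc of $\cL$ within $\epsilon$ on its left. If there were infinitely
many isolated leaves, three such points on different leaves would be
arbitrarily close together. The middle one would then have close arcs on both
sides, a contradiction.

Finally, suppose that simple closed geodesics $\gamma_i$ converge to $\cL$.
Then $\cL$ is connected. If $\cL=\cL'$, then $T^1\gamma_i\subset U$ for large
$i$, so the indices are bounded. Otherwise $\cL$ is a single closed geodesic.
Being simple, the $\gamma_i$ then go once around it and converge smoothly, so
again the indices are bounded. Since every sequence of simple closed geodesics
has a convergent subsequence, this proves the last assertion of Theorem
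\ref{t:generic}.
\end{proof}

\begin{Thm} \label{t:residual}
A generic metric on $M^2$ is a strong KS-metric.
\end{Thm}

\begin{proof}
(of Theorem \ref{t:generic}).
Combine Theorem \ref{t:residual} with Proposition \ref{p:ks}.
\end{proof}

We turn to the proof of Theorem \ref{t:residual}. Let $\cY_m$ be the set of
pairs $(g,\zeta)$, consisting of a metric and a direction, such that the
geodesic $\gamma$ they determine has three properties: it does not cross
itself, it satisfies \eqr{e:ends}, and its Jacobi field with $J(0)=1$,
$J'(0)=0$ satisfies $|J|\leq1$. The set $\cY_m$ is closed. By Lemma
\ref{l:decay}, $J$ decays exponentially and $\gamma$ is not closed. The same
lemma shows that each metric violating (2) occurs in some $\cY_m$: move the
origin to a maximum of $|J|$.

For $f\in C^\infty(M)$, the function
\[
\Phi_f(g,\zeta)=\int_\gamma J\,df(\nn)
\]
is continuous on $\cY_m$, by Lemma \ref{l:decay}. At each pair it is positive
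for some $f$. To see this, let $(t,y)$ be Fermi coordinates along a short arc
about $\gamma(0)$, and take $f=\eta(t)\,y\,\chi(y/\epsilon)$, where $\eta$ and
$\chi$ are nonnegative bump functions equal to $1$ near $0$. As
$\epsilon\to0$, the differentials $df$ stay bounded and tend to zero off the
arc. Since $\gamma$ is injective and $J$ is integrable,
$\Phi_f\to\int\eta J>0$.

So the metrics violating (2) are covered by countably many closed sets
\[
\cB_{m,f}=\{\,g\mid (g,\zeta)\in\cY_m\text{ and }\Phi_f(g,\zeta)\geq1
\text{ for some }\zeta\,\}\,,
\]
with $f$ in a countable dense subset of $C^\infty(M)$. Fix $m$, $f$, and a
metric $g$, and put $g_s=e^{2sf}g$. Call a $g_s$-geodesic, with $s\in[0,1]$,
{\it degenerate} if it comes from a pair in $\cY_m$ with $\Phi_f\geq1$.

\begin{Lem} \label{l:param}
There are $\epsilon,\theta,C>0$ such that the following holds for all large
$T$. Let $\gamma$ be a degenerate $g_s$-geodesic, and let $|t_0|\leq1$ satisfy
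$J(t_0)\geq1/2$. Suppose that the normal graph of $u$ over $\gamma|_{[-T,T]}$
is a $g_{s+\sigma}$-geodesic, and that $|u|+|u'|+|\sigma|\leq\epsilon$. Then
\[
|\sigma|\leq C\,\big(u(t_0)^2+e^{-2\theta T}\big)\,.
\]
\end{Lem}

\begin{proof}
We first show that all compactly supported $C^2$ functions $\psi$ satisfy
\begin{equation} \label{e:linear}
\sup\,(|\psi|+|\psi'|)\leq C\,\big(\sup|L_\gamma\psi|+|\psi(t_0)|\big)\,,
\end{equation}
with $C$ independent of $s$, $\gamma$, and $t_0$. It is enough to bound
$\sup|\psi|$. If this were impossible, there would be a sequence with
$\sup|\psi_i|=|\psi_i(t_i)|=1$ for which the right side tends to zero. If
$|t_i|\to\infty$, translating by $t_i$ gives in the limit a nontrivial bounded
Jacobi field, on a geodesic where the inequality in \eqr{e:ends} holds for all
compactly supported functions. This contradicts Lemma \ref{l:decay}. If $t_i$
stays bounded, we get a nontrivial bounded Jacobi field on a degenerate
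geodesic, vanishing at a point where $J\geq1/2$. But its Wronskian with $J$ is
zero, because $J$ decays, so it is a multiple of $J$. This contradiction proves
\eqr{e:linear}.

Apply \eqr{e:linear} to $\psi/\cosh(\theta t)$. For small $\theta$ the terms
that involve derivatives of the weight can be absorbed on the left. So
\eqr{e:linear} remains true with the weight $e^{-\theta|t|}$ inside both
suprema. We also require $3\theta\leq c$, with $c$ as in Lemma \ref{l:decay}.

A geodesic of $e^{2\sigma f}g_s$ has curvature $\sigma\,df(\nn)$ in the metric
$g_s$. Thus
\[
L_\gamma u=\sigma\,df(\nn)+O\big(u^2+(u')^2+\sigma^2\big)\,.
\]
Let $\psi=\chi u$, where the cutoff $\chi$ is supported in $(-T,T)$ and equals
$1$ on $[1-T,T-1]$. Then
\begin{equation} \label{e:cutoff}
L_\gamma\psi=\sigma\chi\,df(\nn)+O\big(\psi^2+(\psi')^2+\sigma^2\big)+R\,,
\end{equation}
where $R$ is bounded and supported in $\{T-1\leq|t|\leq T\}$. For small
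$\epsilon$ the quadratic terms can be absorbed in the weighted estimate, which
gives
\[
|\psi|+|\psi'|\leq C\,e^{\theta|t|}\,
\big(|\sigma|+|u(t_0)|+e^{-\theta T}\big)\,.
\]
Now multiply \eqr{e:cutoff} by $J$ and integrate. The left side gives zero.
Since $|J|\leq Ce^{-3\theta|t|}$, and $\int\chi J\,df(\nn)\geq1/2$ for large
$T$, we get
\[
|\sigma|\leq C\,\big(\sigma^2+u(t_0)^2+e^{-2\theta T}\big)\,.
\]
The first term on the right can be absorbed.
\end{proof}

\begin{proof}
(of Theorem \ref{t:residual}).
Condition (1) is generic by \cite{Ab}, \cite{An}. For (2) it suffices to show
that $\Sigma=\{s\in[0,1]\mid g_s\in\cB_{m,f}\}$ has measure zero. For then,
since $g$ is arbitrary, the closed set $\cB_{m,f}$ has empty interior.

By Lemma \ref{l:entropy}, the degenerate geodesics fall into $e^{o(T)}$ classes
such that any two in the same class are related as in Lemma \ref{l:param}. We
may also assume that all the geodesics of a class cross a fixed short curve
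transversally, at times close enough to $0$ that $J\geq1/2$ there. Divide this
curve into at most $Ce^{\theta T}$ arcs of length at most $e^{-\theta T}$.

If two geodesics of the class cross the same arc, the first of them at time
$t_0$, then $|u(t_0)|\leq Ce^{-\theta T}$. By Lemma \ref{l:param} their
parameters differ by at most $Ce^{-2\theta T}$. Hence the measure of $\Sigma$
is at most
\[
C\,e^{o(T)}\,e^{\theta T}\,e^{-2\theta T}\,,
\]
which tends to zero as $T\to\infty$.
\end{proof}

\end{document}
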